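\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform asymptotics of the KK and SK equations]{Soliton resolution and uniform long-time asymptotics of the Kaup-Kupershmidt equation and Sawada-Kotera equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of every real Schwartz class solution of the Kaup-Kupershmidt (KK) equation, with no assumption on its scattering data. The solution splits into solitons and breathers, whose total multiplicity is the number of bound states of a Schr\"odinger operator, and a remainder of size $O((\ln t/t)^{2/5})$ uniformly on the line. This rate is attained for all generic data. Between the solitons the remainder is a single modulated wave, which is given explicitly. The same results hold for the Sawada-Kotera (SK) equation when the Schr\"odinger operator has no bound state. The proofs rest on a priori bounds for a scalar Riemann-Hilbert problem, which remain valid in the transition regions.
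\end{abstract}

\maketitle

\section{\bf Introduction}

Two fifth-order equations arise as isospectral flows of a scalar third-order operator. The first, found by Sawada and Kotera \cite{SK} in 1974, is the SK equation
\begin{equation}\label{SK}
u_t+u_{xxxxx}+30(uu_{xxx}+u_xu_{xx})+180u^2u_x=0.
\end{equation}
The second, due to Kaup \cite{Kaup} and Kupershmidt \cite{Kup}, is the KK equation
\begin{equation}\label{KK}
u_t+u_{xxxxx}+30uu_{xxx}+75u_xu_{xx}+180u^2u_x=0.
\end{equation}
Put $\varepsilon=0$ for \eqref{SK} and $\varepsilon=1$ for \eqref{KK}. Both equations have a Lax pair
\begin{equation}\label{Lax}
L\psi=k^3\psi,\qquad \psi_t=B\psi,\qquad L=\partial_x^3+6u\partial_x+3\varepsilon u_x .
\end{equation}
Here $B=9\partial_x^5+\cdots$, and its lower coefficients are differential polynomials in $u$ without constant term. For the KK equation $L$ and $B$ are skew-adjoint. We also use the Schr\"odinger operator
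\[
S=-\partial_x^2-6u\quad\text{(SK)},\qquad S=-\partial_x^2-\tfrac32u\quad\text{(KK)},
\]
and write $\mathcal N$ for the number of its negative eigenvalues. For instance, $\mathcal N=0$ on the range of the Miura transformations of \cite{FG}.

Wang and Zhu \cite{WZ1} applied the Deift-Zhou method \cite{DZ} to both equations. They obtained the leading term for generic solitonless data when $x/t$ lies in a compact subset of $(0,\infty)$. In \cite{WZ2} they added further sectors for the SK equation, and pointed out a transition region for which they give no formula. Huang and Tian \cite{HT} recently included discrete spectrum for the SK equation. They assume generic behavior at $k=0$, simple poles, no spectral singularities, and bounded solvable outer models, and they note that the ranges $Ct^{1/5}<|x|<t/C$ are not covered. For the KK equation, reflectionless solutions are constructed in \cite{AEU}, but we know of no asymptotic result that allows discrete spectrum.

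This paper treats all real Schwartz class solutions of the KK equation, and those of the SK equation with $\mathcal N=0$. The results are as follows.
\begin{enumerate}
\item No spectral hypothesis is needed. There are no spectral singularities, and the discrete spectrum has total multiplicity $\mathcal N$ (Propositions \ref{P:pos}, \ref{P:lev} and \ref{P:pick}).
\item There are finitely many explicit soliton and breather solutions $u_\xi$, with velocities $\xi>0$, such that (Theorem \ref{T:main})
\[
\sup_{x\in\R}\Big|u(x,t)-\sum_\xi u_\xi(x,t)\Big|\le C\eta(t),\qquad \eta(t):=\Big(\frac{\ln t}{t}\Big)^{2/5}.
\]
Multiple poles, coinciding velocities and nongeneric data are allowed.
\item The asymptotic formula of \cite{WZ1} extends to all these solutions, with the same error $O(t^{-1}\ln t)$. Its two waves merge into one, and the discrete spectrum adds an explicit phase shift (Theorem \ref{T:wave}).
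\item For generic data the rate $\eta(t)$ is attained (Theorem \ref{T:sharp}). So the size $t^{-2/5}$ found in the Painlev\'e region is not a uniform bound.
\end{enumerate}
As in \cite{WZ1,HT}, we start from a global solution and do not discuss its existence. We do not treat the SK equation with $\mathcal N>0$. In the transition region we find the size of the solution but not its profile.

The method replaces the $3\times3$ Riemann-Hilbert problem by a scalar one of the form $m_-=m_++\mu\overline{m_+}$ with $|\mu|<1$. That $\arg(m_-/m_+)$ is then bounded is a classical observation of Bojarski and Mikhailov, see \cite{Lit}. Bounding a potential through the argument of a Herglotz function is familiar from trace formulas \cite{Craig}. We also use $\bar\partial$-extensions as in \cite{DMM} and binary Darboux transformations \cite{MS,Loris}. A logarithmic loss of the type in (4) is known for the KdV equation from its collisionless shock region \cite{AS,DVZ}.

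\section{\bf The Riemann-Hilbert problem}

A Schwartz class solution is a real solution in $C^\infty([0,\infty);\mathcal S(\R))$. Time is fixed until Subsection \ref{S:jump}. Let
\[
\omega=e^{2\pi i/3},\qquad \gamma_1=\omega,\qquad \gamma_2=e^{\pi i/3},
\]
and let $\Sigma$ be the union of the four closed rays through $\gamma_1,\gamma_2,\bar\gamma_1,\bar\gamma_2$. It bounds the sectors
\[
D_1=\{|\arg(-k)|<\tfrac\pi3\},\quad D_2=\{\tfrac\pi3<\arg k<\tfrac{2\pi}3\},\quad D_3=-D_1,\quad D_4=-D_2 .
\]
A remainder is called \emph{rapid} at $+\infty$ or $-\infty$ if it decays there faster than any power of $|x|$, together with its $x$-derivatives. Put
\begin{gather*}
L^\dagger=\partial_x^3+6u\partial_x+3(2-\varepsilon)u_x,\\
[y,z]=y''z-y'z'+yz''+6uyz,\qquad W(y,z)=yz'-y'z .
\end{gather*}
Then $[y,z]'=zLy+yL^\dagger z$. The Wronskian of two solutions of $Ly=\lambda y$ solves $L^\dagger W=-\lambda W$, and the same holds with $L$ and $L^\dagger$ exchanged.

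\subsection{Basic properties of the Jost functions}

The following facts are standard consequences of the Volterra equations \cite{BDT,CL}. Smoothness at $k=0$ holds because the scalar Volterra kernel $\sum_le^{\omega^lkx}/(3\omega^{2l}k^2)$ is entire.

\begin{proposition}\label{P:jost}
The equation $Ly=k^3y$ has solutions $f(x,k)$, $k\in\overline{D_1}$, and $g(x,k)$, $k\in\overline{D_3}$, such that $e^{-kx}f\to1$ as $x\to+\infty$ and $e^{-kx}g\to1$ as $x\to-\infty$, uniformly in $k$. The corresponding solutions for $L^\dagger$ are $f^\dagger=f$, $g^\dagger=g$ (KK) and $f^\dagger=f_x/k$, $g^\dagger=g_x/k$ (SK).

(1) These four functions are smooth up to the boundary, including $k=0$, analytic inside, and real for real $k$. After multiplication by $e^{-kx}$ they have $x$-differentiable expansions $1+O(k^{-1})$ at $k=\infty$, and
\begin{equation}\label{largek}
\ln(e^{-kx}f)=\frac2k\int_x^\infty u\,dy+\frac{(2-\varepsilon)u}{k^2}+O(k^{-3}).
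\end{equation}

(2) The function $a(k)=[f(\cdot,k),g^\dagger(\cdot,-k)]/(3k^2)$ tends to $1$ at infinity. For $k$ in the open sectors, $e^{-kx}f\to a(k)$ as $x\to-\infty$ and $e^{-kx}g\to a(-k)$ as $x\to+\infty$. The limits at both ends have rapid remainders.

(3) For $s>0$ and $x\to-\infty$,
\[
f(x,\omega s)=a(\omega s)e^{\omega sx}+b(s)e^{\bar\omega sx}+o(e^{-sx/2}),
\]
where $s^2b(s)$ is a Schwartz function on $[0,\infty)$. For $f^\dagger$, $b$ is replaced by $b^\dagger=\omega^{1-\varepsilon}b$.

(4) For $k\neq0$ there are solutions $y_l=e^{\omega^lkx}(1+\text{rapid})$ at $-\infty$, $l=0,1,2$. They can be chosen locally analytic in $k$ when $k^3\notin\R$.
\end{proposition}

Comparing asymptotics at the normalizing end gives, for $s>0$,
\begin{equation}\label{wr}
\im(f_x\bar f)(x,\gamma_1s)=\tfrac{\sqrt3}2sf^\dagger(x,-s),\qquad \im(g_x\bar g)(x,\gamma_2s)=\tfrac{\sqrt3}2sg^\dagger(x,s),
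\end{equation}
and the same identities with daggered and undaggered functions exchanged. Letting $x\to-\infty$ in the first one yields
\begin{equation}\label{unit}
|a(\omega s)|^2-|b(s)|^2=a(-s).
\end{equation}

\subsection{The behavior of the Jost functions for $k\to0$}

Let $\phi_\pm$ and $\tilde\phi_\pm$ solve $S\phi=0$ and be asymptotic to $1$ and $x$, respectively, at $\pm\infty$. By Sturm's theorem, $\mathcal N$ is the number of zeros of $\phi_+$, and also of $\phi_-$. As $x\to-\infty$, write
\[
\phi_+=\alpha+\beta x+o(1),\qquad \tilde\phi_+=\tilde\alpha+\tilde\beta x+o(1),\qquad \tau:=\alpha+\tilde\beta .
\]
Then $\alpha\tilde\beta-\beta\tilde\alpha=1$. We call $u$ \emph{generic} if $\beta\ne0$.

For $j\le2$, $\partial_k^jf(x,0)$ is the solution of $Ly=0$ asymptotic to $x^j$ at $+\infty$. For KK, products of two solutions of $S\phi=0$ solve $Ly=0$. For SK, $L^\dagger=-\partial_xS$. Hence
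\begin{equation}\label{smallk}
\begin{aligned}
f&=\phi_+^2+k\phi_+\tilde\phi_++\tfrac12k^2\tilde\phi_+^2+O(k^3)&&\text{(KK)},\\
f&=1+O(k),\qquad f^\dagger=\phi_++k\tilde\phi_++O(k^2)&&\text{(SK)},
\end{aligned}
\end{equation}
and likewise for $g$. Evaluating the bracket that defines $a$ at $-\infty$ gives
\begin{equation}\label{asmall}
\begin{aligned}
3k^2a(k)&=2\beta^2+2\beta\tau k+(\tau^2-1)k^2+O(k^3)&&\text{(KK)},\\
3ka(k)&=\beta+(\tau+1)k+O(k^2)&&\text{(SK)}.
\end{aligned}
\end{equation}
If $\beta=0$ then $|\tau|=|\alpha+\alpha^{-1}|\ge2$. Therefore $k^{j_0}a(k)$ is smooth and nonzero at $k=0$, where $j_0=1+\varepsilon$ for generic $u$ and $j_0=0$ otherwise.

\subsection{The scattering coefficients}

From now on, $\mathcal N=0$ is assumed in the SK case. Define the reflection coefficient
\[
r(s)=-b(s)/\overline{a(\omega s)},\qquad s>0 .
\]

\begin{proposition}\label{P:pos}
The functions $f,f^\dagger,a$ are positive for $k<0$, and $g,g^\dagger$ are positive for $k>0$. The function $a$ has no zeros on $\partial D_1\setminus\{0\}$ and finitely many in $D_1$. Moreover $r$ is a Schwartz function on $[0,\infty)$, and $s^{-j_0}(1-|r|^2)$ is smooth and positive on $[0,\infty)$.
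\end{proposition}

\begin{proof}
Let $k<0$. For KK,
\[
2ff''-f'^2+6uf^2=[f,f]=2|k|^3\int_x^\infty f^2dy>0,
\]
so $f$ cannot vanish. For SK we have $\phi_+>0$ and
\[
f'=kf^\dagger,\qquad \phi_+^2(f^\dagger/\phi_+)'=-k^2\int_x^\infty\phi_+f\,dy .
\]
On any half-line $(x_0,\infty)$ where $f>0$, this gives $f^\dagger>0$ and $f'<0$. So $f$ is positive and decreasing on $\R$. Reflection in $x$ gives the claim for $g$.

If $a(k)=0$, then $f$ decays exponentially at both ends by Proposition \ref{P:jost}(4). For KK this contradicts skew-adjointness, and for SK it contradicts monotonicity. So $a>0$ on $k<0$. Now \eqref{unit} gives $a(\omega s)\ne0$ and
\[
1-|r(s)|^2=a(-s)/|a(\omega s)|^2 .
\]
The remaining claims follow from \eqref{asmall} and $|b|\le|a|$.
\end{proof}

\begin{proposition}\label{P:lev}
For the KK equation, $a$ has exactly $\mathcal N$ zeros in the upper half of $D_1$, counted with multiplicity. They lie in $2\pi/3<\arg k\le5\pi/6$. A zero $\kappa$ with $\arg\kappa=5\pi/6$ is simple, and $f(\cdot,\kappa)$ then decays exponentially at both ends. For the other zeros, $f(\cdot,\kappa)\notin L^2(\R)$.
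\end{proposition}

\begin{proof}
Let $a(\kappa)=0$ and $\im\kappa>0$. If $\arg\kappa>5\pi/6$, then $\omega\kappa$ and $\omega^2\kappa$ have positive real parts, so $f\in L^2$. But $f\in L^2$ forces $\kappa^3\in i\R$, that is, $\arg\kappa=5\pi/6$.

Suppose $\arg\kappa=5\pi/6$. Then $[f,\bar f]$ is constant, and it vanishes at $+\infty$. If $f=c_1y_1+c_2y_2$, its value at $-\infty$ is $3(\omega\kappa)^2|c_1|^2$. So $c_1=0$, and $g(\cdot,-\kappa)$ is a nonzero multiple of $\bar f$. Differentiating the definition of $a$ gives
\[
a'(\kappa)=-\int_\R f(x,\kappa)g(x,-\kappa)\,dx\ne0 .
\]

To count the zeros, consider the potentials $\sigma u$, $0\le\sigma\le1$. By Proposition \ref{P:pos}, zeros of $a$ can enter $D_1$ only through $k=0$. Zeros of $\phi_+$ are simple and can enter $\R$ only from $-\infty$. So both counts are locally constant where $\beta\ne0$.

Let $\beta=0$ at $\sigma_0$, and let $\sigma$ be close to $\sigma_0$. Then $\phi_+$ has one additional zero if $\alpha\beta>0$, and none otherwise. The quadratic polynomial in \eqref{asmall} has the roots
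\[
\beta\,\frac{-\tau\pm i\sqrt{\tau^2-2}}{\tau^2-1},
\]
which make an angle less than $\pi/4$ with the real axis. Its modulus on $\partial D_1$ is therefore at least $c(|\beta|+|k|)^2$. By Rouch\'e's theorem, $a$ has an additional conjugate pair of zeros in $D_1$ if $\beta\tau>0$, and none otherwise. Since $\tau$ and $\alpha$ have the same sign, the difference of the two counts is locally constant on $[0,1]$. It vanishes at $\sigma=0$.
\end{proof}

\subsection{The eigenfunction $\psi$ and its jumps}\label{S:jump}

The functions $e^{9k^5t}f$ and $e^{9k^5t}g$ solve both equations in \eqref{Lax}. Hence $a$ is conserved and $r(s,t)=r(s,0)e^{9\sqrt3is^5t}$. From now on $r$ denotes the value at $t=0$. By \eqref{asmall}, $\beta$ vanishes either for all $t$ or for none. So no zero of $\phi_+$ enters from $-\infty$, and $\mathcal N$ is conserved.

The Beals-Coifman solution of $L\psi=k^3\psi$ is
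\[
\psi=f\ \text{ in }D_1,\qquad \psi=\frac{W\big(f^\dagger(\cdot,-\omega^2k),g^\dagger(\cdot,-\omega k)\big)}{(\omega^2-\omega)k\,a(\omega k)}\ \text{ in }D_2,\qquad \psi=\frac{g}{a(-k)}\ \text{ in }D_3,
\]
and $\psi(k)=\overline{\psi(\bar k)}$ in $D_4$. Put $m=e^{-kx}\psi$. Away from poles and from $\Sigma$, the function $m$ is bounded in $x$ and tends to $1$ as $x\to+\infty$. These properties characterize $\psi$, so $e^{9k^5t}\psi$ solves \eqref{Lax}. Also $m\to1$ as $k\to\infty$. Orient the rays outward and let $+$ denote their left side.

\begin{lemma}\label{L:jump}
For $k=\gamma_js$ with $s>0$ and $j=1,2$,
\begin{equation}\label{jump}
m_-=m_++r_j(s)e^{i\theta(s)}\,\overline{m_+},\qquad \theta(s)=\sqrt3\,(9ts^5-xs),
\end{equation}
where $r_1=r$ and $r_2=-\bar\omega^{\varepsilon}r$.
\end{lemma}

\begin{proof}
It suffices to take $t=0$. Let $k=\gamma_1s$. The behavior at $+\infty$ shows that $\psi_-=f+c\bar f$ for some $c$. At $-\infty$ the Wronskian contains no term $e^{\bar kx}$. So $b+c\,\overline{a(\omega s)}=0$, that is, $c=r$.

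Let $k=\gamma_2s$. The behavior at $-\infty$ shows that
\[
\psi_+=\frac{a(\omega s)g-\bar\omega b^\dagger\bar g}{a(-s)},\qquad \psi_-=\frac{g}{\overline{a(\omega s)}} .
\]
With \eqref{unit} this gives $\psi_-=\psi_++r_2\overline{\psi_+}$. On both rays $\bar k-k=-i\sqrt3s$.
\end{proof}

\subsection{A priori bounds for the Riemann-Hilbert problem}

Put $h=\psi_x/\psi$ and $w=f_x(x,0)/f(x,0)$, where the second argument of $f$ is $k$.

\begin{proposition}\label{P:pick}
Suppose $\mathcal N=0$. Then $a$ has no zeros. In each closed sector with $k=0$ removed, $m$ is smooth and nonzero and $(h-w)/k\notin(-\infty,0]$. Both $m$ and $m_x$ are bounded near $k=0$.
\end{proposition}

\begin{proof}
By \eqref{wr}, \eqref{smallk} and Proposition \ref{P:pos}, $e^{-kx}f$ has no zeros on $\partial D_1$. Its winding number along $\partial D_1$ is continuous in $x$ and vanishes for large $x$. So $f$ has no zeros in $\overline{D_1}$, and by Hurwitz's theorem $a$ has none in $D_1$.

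The function $f_x/f$ is real for $k<0$, has positive imaginary part on $\gamma_1\R_+$ by \eqref{wr}, and equals $k+o(1)$ at infinity. By the maximum principle its imaginary part is positive in the upper half of $D_1$. In particular it is strictly increasing for $k<0$. The same statements hold for $f^\dagger$, and for $g$ and $g^\dagger$ in $D_3$.

Let $k\in D_2$. The points $k'=-\omega^2k$ and $k''=-\omega k$ lie in the upper halves of $D_1$ and $D_3$. They have the same cube, with argument $\vartheta\in(0,\pi)$. Put $h_1=f^\dagger_x/f^\dagger$ and $h_3=g^\dagger_x/g^\dagger$. The maximum principle for bounded harmonic functions in these two half-sectors gives
\[
0<\arg\big(h_3(k'')-h_3(0)\big)<\vartheta<\arg\big(h_1(k')-h_1(0)\big)<\pi .
\]
Since $\phi_+>0$ we have $\beta\le0$, and so
\[
h_3(0)-h_1(0)=-(1+\varepsilon)\beta/(\phi_+\phi_-)\ge0 .
\]
Thus $e^{-i\vartheta}(h_3(k'')-h_1(k'))$ has negative imaginary part. Hence $W=f^\dagger g^\dagger(h_3-h_1)$ does not vanish in $D_2$. By \eqref{jump}, $m$ does not vanish on the bounding rays either.

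If $\beta\ne0$, then $W\ne0$ at $k=0$. If $\beta=0$, then \eqref{smallk} gives
\[
h_3(k'')-h_1(k')=k''\phi_-^{-2}-k'\phi_+^{-2}+O(k^2),
\]
so $W/k$ has a nonzero limit. In both cases \eqref{asmall} shows that $m$ and $m_x$ are bounded, and $h$ is continuous, at the vertex of $D_2$. The jump relation gives
\[
\im(\psi_x\bar\psi)_-=(1-|r|^2)\im(\psi_x\bar\psi)_+ .
\]
So $\im h>0$ on the rays bounding $D_2$, and hence inside.

Thus $\im h>0$ whenever $\im k>0$. By monotonicity, $h<w$ for $k<0$ and $h>g_x(x,0)/g(x,0)\ge w$ for $k>0$. These facts give the claim about $(h-w)/k$.
\end{proof}

Since $w$ is real, the function
\[
\hat m=m\,(h-w)/k=e^{-kx}(\psi_x-w\psi)/k
\]
satisfies \eqref{jump} with $r_j$ replaced by $\bar\gamma_j^2r_j$. It has no zeros, tends to $1$ at infinity, and is $O(k^{-1})$ at $0$. Let $n$ be $m$ or $\hat m$, and let $\mu$, with $|\mu|=|r|$, be the coefficient in its jump relation. Define, with the principal branch,
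\[
\ell_j(s)=\ln\frac{n_-}{n_+}(\gamma_js)=\ln\Big(1+\mu\,\frac{\overline{n_+}}{n_+}\Big).
\]
By Proposition \ref{P:pos}, $|\ell_j|\le C\ln(2+1/s)$ and $\ell_j$ decays rapidly at infinity, \emph{uniformly in $x$ and $t$}. For a pair $\ell=(\ell_1,\ell_2)$ put
\[
\mathcal C[\ell](k)=\frac1{2\pi i}\sum_{j=1}^2\int_0^\infty\bigg(\frac{\gamma_j\ell_j(s)}{k-\gamma_js}-\frac{\overline{\gamma_j\ell_j(s)}}{k-\bar\gamma_js}\bigg)ds .
\]

\begin{lemma}\label{L:rep}
If $\mathcal N=0$, then $\ln n=\mathcal C[\ell]$. Uniformly in $x$ and $t$,
\begin{equation}\label{ratio}
\Big|\ln\Big|\frac{n(\gamma_j\bar z)}{n(\gamma_jz)}\Big|\Big|\le C\ln\Big(2+\frac1{|z|}\Big),\qquad 0<|\arg z|\le\frac\pi6 .
\end{equation}
For $n=m$,
\begin{equation}\label{trace}
2\int_x^\infty u\,dy=\frac1\pi\im\sum_j\gamma_j\int_0^\infty\ell_j\,ds,\qquad (2-\varepsilon)u=\frac1\pi\im\sum_j\gamma_j^2\int_0^\infty s\ell_j\,ds .
\end{equation}
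\end{lemma}

\begin{proof}
In each sector take the branch of $\ln n$ that vanishes at infinity. Its jump equals $\ell_j$ for large $s$, hence for all $s$ by continuity. So $\ln n-\mathcal C[\ell]$ is analytic in $\C\setminus\{0\}$ and vanishes at infinity.

The positive part of its real part has mean $O(\ln^2|k|)$ on small circles. The real part itself has mean zero, so its absolute value also has mean $O(\ln^2|k|)$. All Laurent coefficients therefore vanish.

In \eqref{ratio}, the ray $\gamma_j\R_+$ contributes the Poisson integral of $\re\ell_j$. The other rays contribute at most $C|z|\int(|z|+s)^{-2}\ln(2+1/s)\,ds$. Both obey the stated bound. Finally, \eqref{trace} follows from \eqref{largek}.
\end{proof}

\section{\bf Long-time asymptotics}

In this section $t$ is large, and constants depend only on the initial data and on the compact sets that are mentioned. Put
\[
k_0=\Big(\frac{|x|}{45t}\Big)^{1/4},\qquad \Lambda=t+|x|,\qquad \nu(s)=-\frac1{2\pi}\ln(1-|r(s)|^2).
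\]
Let $k_+=k_0$ for $x>0$ and $k_+=0$ for $x\le0$. Define
\[
\ell^0=-2\pi\nu\,\mathbf 1_{s>k_+},\qquad \delta=\exp\mathcal C[(\ell^0,\ell^0)] .
\]
In Subsections \ref{S:first}--\ref{S:model} we assume $\mathcal N=0$.

\subsection{First transformation}\label{S:first}

The next lemma removes the oscillatory part of $\ell_j$ away from $0$ and $k_0$. It works even where $|r|$ is close to $1$.

\begin{lemma}\label{L:remove}
There is $K>0$ with the following property. Let $\Lambda^{-1}\le\rho\le\Lambda^{-1/10}$, let $I\subset[2\rho,\infty)$ be a closed interval, and let $I^*$ be its closed $\rho$-neighborhood. Suppose that for one choice of sign
\[
\pm\frac{\im\theta(s+iy)}{y}\ge T\quad\text{for }s\in I^*,\ 0<|y|\le\frac\rho{10},\qquad\text{where }T\rho\ge K\ln\Lambda .
\]
Then there is a $C^1$ function $\lambda$ on $\{\pm\im z\ge0\}$, supported in $\{s+iy:s\in I^*,|y|\le\rho/10\}$ and decaying rapidly at infinity, with
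\[
|\im\lambda|\le\tfrac\pi2,\qquad|\lambda|\le C\ln(2+1/|z|),\qquad|\bar\partial\lambda|\le\Lambda^{-2}(1+|z|)^{-4}.
\]
On $I$, the difference $\ell_j-\lambda$ equals $-2\pi\nu$ for the upper sign and $0$ for the lower sign.
\end{lemma}

\begin{proof}
The jump relation is equivalent to $(1-|r|^2)n_+=n_--\mu\overline{n_-}$. For the upper and lower sign, respectively, put
\[
F=-\frac{\mu}{1-|r|^2}\frac{\overline{n_-}}{n_+},\qquad F=\mu\,\frac{\overline{n_+}}{n_-}.
\]
Then $1-F$ equals $(1-\mu\overline{n_-}/n_-)^{-1}$ or $(1+\mu\overline{n_+}/n_+)^{-1}$. Hence
\begin{equation}\label{half}
\re(1-F)>\tfrac12 ,
\end{equation}
and $\ell_j$ equals $-2\pi\nu+\ln(1-F)$ or $-\ln(1-F)$.

In both cases $F=s^{-2}R(s)e^{i\theta}Q$, where $R$ is a fixed Schwartz function on $[0,\infty)$ by Proposition \ref{P:pos}, and $Q(z)=\overline{n(\gamma_j\bar z)}/n(\gamma_jz)$ is analytic on the side $\pm\im z>0$. By \eqref{ratio}, $|z^{-2}Q|\le(2+1/|z|)^C\le\Lambda^{C'}$ in the strip over $I^*$.

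Let $M=\lceil K'\ln\Lambda\rceil$. Repeated convolution of indicator functions \cite[\S1.3--1.4]{Hor} gives a cutoff $0\le\chi\le1$, equal to $1$ on $I$ and supported in $I^*$, with $|\chi^{(l)}|\le(C_1M/\rho)^l$ for $l\le M+2$. Here $C_1$ is absolute. Put
\[
\tilde\chi=\sum_{l\le M}\chi^{(l)}(s)\frac{(iy)^l}{l!},\qquad c_0=\min\Big(\frac1{10},\frac1{C_1e^2}\Big).
\]
For $|y|\le c_0\rho$,
\[
|\tilde\chi|\le e^{C_1M|y|/\rho},\qquad|\bar\partial\tilde\chi|\le C_1M\rho^{-1}e^{-M}.
\]
If $K\ge4C_1K'$, then $|\tilde\chi e^{i\theta}|\le e^{-T|y|/2}$ on the side $\pm y\ge0$. Let $\tilde R$ be the Taylor extension of $R$ of a fixed order $J$, so that $|\bar\partial\tilde R|\le C_J|y|^J(1+s)^{-4}$. Let $\chi_0$ be a smooth cutoff on $[-1,1]$ that equals $1$ on $[-\frac12,\frac12]$, and put
\[
G=\chi_0\big(y/(c_0\rho)\big)\,\tilde\chi\,\tilde R\,z^{-2}e^{i\theta}Q .
\]
The three terms of $\bar\partial G$ carry the small factors $e^{-M}$, $\Lambda^{-J/10}$ and $e^{-c_0T\rho/4}$. Choosing $K'$ and $J$ large, and then $K$, we obtain $|\bar\partial G|\le C\Lambda^{-3}(1+|z|)^{-4}$.

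Subtracting the solid Cauchy transform of $\bar\partial G$ changes $G$ by $O(\Lambda^{-3})$ and makes it analytic and bounded in the half-plane. On the real line, $1-G=(1-\chi)+\chi(1-F)$ has real part at least $\frac12$ by \eqref{half}. By the maximum principle, $\re(1-G)\ge\frac14$ in the whole half-plane. Now $\lambda=\pm\ln(1-G)$ has all the stated properties.
\end{proof}

By the Cauchy-Pompeiu formula, $\int s^l\lambda\,ds=O(\Lambda^{-2})$ for $l=0,1$. Also, the Cauchy integral of $\lambda$ over $\R$ equals $\pm\lambda(z)+O(\Lambda^{-2})$ in the half-plane of $\lambda$, and $O(\Lambda^{-2})$ in the other half-plane.

We apply the lemma with the lower sign on an interval to the left of $k_+$, and with the upper sign on a half-line to the right of $k_+$. Let $\lambda_j$ be the sum of the resulting functions on the $j$-th ray. Then
\begin{equation}\label{dec}
\ell_j=\ell^0+q_j+\lambda_j,\qquad \ln n=\ln\delta+\mathcal C[q]+\Xi,\qquad\Xi=\mathcal C[(\lambda_1,\lambda_2)].
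\end{equation}
Here $q_j$ vanishes on the two intervals and $|q_j|\le C\ln(2+1/s)$. The term $\Xi$ has three properties:
\begin{enumerate}
\item[(a)] $|\im\Xi|\le C$ and $|\Xi|\le C\ln(2+1/|k|)$ on $\C\setminus\Sigma$;
\item[(b)] $\Xi=O(\Lambda^{-2})$ at distance at least $\rho$ from $\Sigma$;
\item[(c)] the coefficients of $k^{-1}$ and $k^{-2}$ in its expansion at $\infty$ are $O(\Lambda^{-2})$.
\end{enumerate}

\subsection{The uniform estimate}\label{S:unif}

Define $\rho>0$ by
\begin{equation}\label{rho}
t\rho^2(\rho+k_0)^3=K\ln\Lambda .
\end{equation}
Then $\Lambda^{-1}\le\rho\le\Lambda^{-1/10}$ for all $x$ when $t$ is large. Take the intervals $[2\rho,k_+-2\rho]$, if it is nonempty, and $[k_++2\rho,\infty)$. Since
\[
\frac{\im\theta(s+iy)}{y}=\sqrt3\,\big(45ts^4-x-9ty^2(10s^2-y^2)\big),
\]
the hypothesis of Lemma \ref{L:remove} holds on both with $T=t\rho(\rho+k_0)^3$. So in \eqref{dec},
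\begin{equation}\label{q}
\operatorname{supp}q_j\subset[0,2\rho]\cup[k_+-2\rho,k_++2\rho],\qquad\int|q_j|\,ds\le C\rho\ln\Lambda .
\end{equation}

\begin{proposition}\label{P:unif}
Uniformly for $x\in\R$ and for $k$ in compact subsets of $\C\setminus\Sigma$,
\[
|u|+|h-k|\le C\rho(\rho+k_0)\le C\eta(t),\qquad m=\delta\,\big(1+O(\rho\ln\Lambda)\big).
\]
\end{proposition}

\begin{proof}
The estimate for $m$ follows from \eqref{dec} and \eqref{q}. For the others, consider
\[
H=\ln\hat m-\ln m=\ln\frac{h-w}{k}=-\frac wk-\frac{2u+w^2/2}{k^2}+O(k^{-3}).
\]
By Proposition \ref{P:pick}, $|\im H|<\pi$. Subtract the decompositions \eqref{dec} of $\hat m$ and $m$. The factor $\delta$ cancels, so
\[
\tilde H:=\mathcal C[\hat q-q]=H-(\hat\Xi-\Xi)
\]
has bounded imaginary part by (a).

If $k_+\le40\rho$, then $\tilde H$ is analytic outside the disc $|k|\le42\rho$. Otherwise it is analytic outside five discs of radius $2\rho$, centered at $0$, $\gamma_jk_0$ and $\bar\gamma_jk_0$. In either case, if a disc has center $k_*$ and radius $\varrho$, then $\tilde H=\sum_lc_l(k-k_*)^l$ is analytic in $\varrho<|k-k_*|<8\varrho$. The Fourier coefficients of $\im\tilde H$ give
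\[
|c_lR^l-\overline{c_{-l}}R^{-l}|\le C\qquad(l\ge1,\ R=2\varrho,\,4\varrho).
\]
Eliminating $c_l$ yields $|c_{-l}|\le C(2\varrho)^l$.

Since $\tilde H(\infty)=0$, the function $\tilde H$ is the sum of its principal parts at these discs. Writing $\tilde H=\tilde H_1/k+\tilde H_2/k^2+\cdots$, we get
\[
\tilde H_1=O(\rho),\qquad\tilde H_2=O(\rho(\rho+k_0)),
\]
and, on compact subsets of $\C\setminus\Sigma$,
\[
\tilde H=O(\rho),\qquad k\tilde H-\tilde H_1=O(\rho(\rho+k_0)).
\]
By (c), $w=O(\rho)$ and $u=O(\rho(\rho+k_0))$. By (b) and (c),
\[
h-k=w+k(e^H-1)=k\tilde H-\tilde H_1+O(\rho^2).
\]

It remains to note that $\rho^2(\rho+k_0)^2=K\ln\Lambda/(t(\rho+k_0))$. For $|x|\le t$ this is $O(\eta^2)$, because $(\rho+k_0)^5\ge K\ln\Lambda/t$. For $|x|\ge t$ it is $O(t^{-1}\ln t)$.
\end{proof}

\subsection{The model problem}\label{S:model}

Let $x/t$ lie in a compact subset of $(0,\infty)$, and write $\nu=\nu(k_0)$. Near $k_0$ define a conformal coordinate $\zeta$ by
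\[
\theta(s)=\theta(k_0)+\tfrac12t\zeta^2,\qquad\zeta'(k_0)>0,
\]
and put $z=\sqrt t\,\zeta$. We have $\theta(k_0)=-36\sqrt3tk_0^5$ and $\theta''(k_0)=180\sqrt3tk_0^3$. Integration by parts in $\ln\delta$ gives
\[
\delta(\gamma_js)=A_j(-z)^{i\nu}\big(1+O(|\zeta\ln|\zeta||)\big),\qquad |A_j|^{\pm1}\le C .
\]
From $\delta(-k)=1/\delta(k)$ and $\delta(\bar k)=\overline{\delta(k)}$ we get $A_2=1/\overline{A_1}$. For real $s<k_0$,
\[
2\arg\delta(\omega s)=\int_{k_0}^\infty\nu(\sigma)\,\partial_\sigma\ln\mathcal K(\sigma,s)\,d\sigma,\qquad \mathcal K(\sigma,s)=\frac{(\sigma+s)^2(\sigma^2+\sigma s+s^2)}{(\sigma-s)^2(\sigma^2-\sigma s+s^2)} .
\]
Integrating by parts and letting $s\to k_0$, we find for $j=1,2$
\begin{equation}\label{argA}
-2\arg A_j=\nu\ln(2160\sqrt3\,tk_0^5)+\int_{k_0}^\infty\ln\mathcal K(\sigma,k_0)\,d\nu(\sigma).
\end{equation}

For a function $P$ on the sectors $0<\arg z<\pi/4$ and $\pi<\arg z<5\pi/4$, define a matrix $U[P]$ as follows. It equals $\left(\begin{smallmatrix}1&0\\P&1\end{smallmatrix}\right)$ on these sectors, $\left(\begin{smallmatrix}1&\overline{P(\bar z)}\\0&1\end{smallmatrix}\right)$ on the conjugate sectors, and $I$ elsewhere. Put
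\[
y_j=r_j(k_0)e^{i\theta(k_0)}\overline{A_j}/A_j .
\]
Let $P^0$ be $(-z)^{-2i\nu}e^{iz^2/2}$ times $y_j/(1-|y_j|^2)$ on the first sector, and times $-y_j$ on the second.

The parabolic cylinder model of \cite{DZ} provides a matrix $Y(z)$ with the following properties. It is analytic off the two diagonals, $YU[P^0]^{-1}$ has no jump on the diagonals, $Y^{\pm1}$ is uniformly bounded, and
\begin{equation}\label{model}
Y=I+\frac1z\begin{pmatrix}0&\overline{\beta_j}\\\beta_j&0\end{pmatrix}+O(z^{-2}),\qquad \beta_j=\sqrt\nu\,e^{i(\arg y_j-\pi/4-\arg\Gamma(1+i\nu))}.
\end{equation}
To check the constant in this normalization, note that $YU[P^0]^{-1}(-z)^{i\nu\sigma_3}e^{-iz^2\sigma_3/4}$ has the constant jump $\left(\begin{smallmatrix}1&\bar y_j\\-y_j&1-|y_j|^2\end{smallmatrix}\right)$ on $\R$. Its $(1,1)$ entry is $e^{\pi\nu/4}D_{i\nu}(e^{-3\pi i/4}z)$ above $\R$ and $e^{-3\pi\nu/4}D_{i\nu}(e^{\pi i/4}z)$ below. The Wronskian of these two functions gives $-iy_j\overline{\beta_j}=\sqrt{2\pi}e^{\pi i/4-\pi\nu/2}/\Gamma(-i\nu)$.

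\begin{proposition}\label{P:local}
Uniformly for $x/t$ in compact subsets of $(0,\infty)$,
\[
(2-\varepsilon)u=\frac{2k_0}{\sqrt{\theta''(k_0)}}\re\big(\gamma_1^2\beta_1+\gamma_2^2\beta_2\big)+O(t^{-1}\ln t).
\]
\end{proposition}

\begin{proof}
Fix a small $\varrho>0$. This time use \eqref{dec} for $n=m$ with $\rho=K_1t^{-1}\ln t$ and the intervals $[2\rho,k_0-\varrho]$ and $[k_0+\varrho,\infty)$. Lemma \ref{L:remove} applies with $T=ct$ if $K_1$ is large. Fix $j$, and on the disc $\mathbb D=\{|s-k_0|\le8\varrho\}$ put
\[
N(s)=\frac{m(\gamma_js)}{\delta(\gamma_js)},\qquad N^\sharp(s)=\overline{N(\bar s)},\qquad\Delta(s)=\frac{\overline{\delta(\gamma_j\bar s)}}{\delta(\gamma_js)} .
\]
Let $R=r_j/(1-|r|^2)$ for $s>k_0$ and $R=-r_j$ for $s<k_0$. By \eqref{jump}, the row $(N,N^\sharp)U[P]$ has no jump on the real axis whenever $P$ has the boundary values $R\Delta e^{i\theta}$. Choose
\[
P=\varkappa\,\big(R(\re s)+i\im s\,R'(\re s)\big)\Delta e^{i\theta}+(1-\varkappa)P^0,
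\]
where $R$ is continued smoothly past $k_0$ from each side, and $\varkappa$ is a smooth function of $\arg\zeta$ that equals $1$ near the real axis and $0$ near the diagonals.

Then $\mathbf v=(N,N^\sharp)U[P]Y^{-1}$ has no jumps in $\mathbb D$ and satisfies $\bar\partial\mathbf v=\mathbf v\mathcal W$. The matrix $\mathcal W$ is supported in $|\im\zeta|\le|\re\zeta|$, and
\[
|\mathcal W|\le C|\im\zeta|e^{-t|\re\zeta\im\zeta|}+C|\ln|\zeta||e^{-ct|\zeta|^2}.
\]
Thus $\|\mathcal W\|_{L^1}=O(t^{-1}\ln t)$, and $|\mathcal W|\le C/t$ for $|s-k_0|\ge\varrho$. The solid Cauchy transform of $|\mathcal W|$, taken with absolute kernel, is $O(t^{-1/2}\ln t)$ everywhere.

A Neumann series therefore gives a solution $\mathcal G=I+O(t^{-1/2}\ln t)$ of $\bar\partial\mathcal G=\mathcal G\mathcal W$. On the annulus $\mathbb A=\{2\varrho\le|s-k_0|\le8\varrho\}$ it satisfies $\mathcal G=I+O(t^{-1}\ln t)$. The row $(\mathcal A_1,\mathcal A_2)=\mathbf v\mathcal G^{-1}$ is analytic in $\mathbb D$, and $\mathcal A_2=\mathcal A_1^\sharp$ by symmetry. It is bounded on $\mathbb A$ by \eqref{dec} and (a), hence on $\mathbb D$.

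On $\mathbb A$, \eqref{model} gives
\[
N=\mathcal A_1+\mathcal A_2\beta_j/z+O\big(t^{-1}\ln t+e^{-ct|\im s|}\big).
\]
Also $N=e^{\mathcal C[q]}+O(t^{-2})$ for $|\im s|\ge\rho$, and both are bounded elsewhere in $\mathbb A$. So the analytic function $e^{\mathcal C[q]}-\mathcal A_1-\mathcal A_2\beta_j/z$ is $O(t^{-1}\ln t)$ in $L^1(\mathbb A)$, and therefore pointwise on the circle $|s-k_0|=4\varrho$.

Since $\mathcal C[q]$ is bounded and single-valued on this circle, $\mathcal A_1$ has no zeros inside it and $1/\mathcal A_1$ is bounded there. On the circle,
\begin{equation}\label{circ}
\mathcal C[q](\gamma_js)=\ln\mathcal A_1+\frac{\mathcal A_2}{\mathcal A_1}\frac{\beta_j}{z}+O(t^{-1}\ln t).
\end{equation}
Integrating against a bounded analytic function $\varphi$ on $\mathbb D$ gives
\begin{equation}\label{mom}
\int_{k_0-\varrho}^{k_0+\varrho}\varphi\,q_j\,ds=2\pi i\,\varphi(k_0)\frac{\mathcal A_2(k_0)}{\mathcal A_1(k_0)}\frac{\beta_j}{\sqrt{\theta''(k_0)}}+O(t^{-1}\ln t).
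\end{equation}

Now average \eqref{circ} over the circle. The part of $q_j$ near $k_0$ on the ray $\gamma_j\R_+$ contributes zero. The other three stationary points contribute $O(t^{-1/2})$ by \eqref{mom}, and the interval $[0,2\rho]$ contributes $O(\rho\ln t)$. Hence $\mathcal A_1(k_0)$ and $\mathcal A_2(k_0)$ are $1+O(t^{-1/2})$.

Insert \eqref{dec} and \eqref{mom}, with $\varphi(s)=s$, in the second formula of \eqref{trace}. The term $\ell^0$ drops out because $\gamma_1^2+\gamma_2^2$ is real. The term $\lambda_j$ contributes $O(t^{-2})$, and $[0,2\rho]$ contributes $O(\rho^2\ln t)$.
\end{proof}

\subsection{The second transformation}

This subsection concerns the KK equation and removes the discrete spectrum. We use the binary Darboux transformation of the KP hierarchy in its CKP reduction \cite{MS,Loris}, in the following form. Let $[\cdot,\cdot]_B$ be the bilinear differential expression with $[y,z]_B'=zBy+yBz$.

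\begin{lemma}\label{L:darb}
Let $\Phi$ be a real column with $L\Phi=A\Phi$ and $\Phi_t=B\Phi$, where $A$ is a constant matrix. Let $\Omega$ be symmetric and invertible, with
\[
\Omega_x=\Phi\Phi^T,\qquad A\Omega+\Omega A^T=[\Phi,\Phi^T],\qquad\Omega_t=[\Phi,\Phi^T]_B .
\]
Then $\tilde u=u+\frac12(\ln|\det\Omega|)_{xx}$ solves \eqref{KK}. If $A+k^3$ is invertible, the map
\[
\mathcal T\psi=\psi-\Phi^T\Omega^{-1}(A+k^3)^{-1}[\Phi,\psi]
\]
takes solutions of \eqref{Lax} for $u$ to solutions for $\tilde u$. The triple $(\Omega^{-1}\Phi,-A^T,-\Omega^{-1})$ satisfies the same hypotheses for $\tilde u$ and leads back to $u$.
\end{lemma}

The conditions on $\Omega$ hold for $-\int_x^\infty\Phi\Phi^Tdy$ and for $\int_{-\infty}^x\Phi\Phi^Tdy$ when $\Phi$ decays exponentially at the corresponding end.

Let $Z$ be a finite multiset in the open left or right half-plane, closed under conjugation, and put
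\[
\Pi_Z(k)=\prod_{\kappa\in Z}\frac{k-\kappa}{k+\kappa}.
\]
We say that $\Phi$ has \emph{type $Z$} at $+\infty$ or $-\infty$ if $\Phi=e^{xJ}(\mathbf e+\text{rapid})$ there, where the entries of $e^{xJ}\mathbf e$ form a basis of the real exponential polynomials with exponents $Z$.

\begin{lemma}\label{L:type}
Let $\Phi$ have type $Z_\pm$ at $\pm\infty$. Assume either that $Z_\pm$ lie in the left half-plane and $\Omega=-\int_x^\infty\Phi\Phi^Tdy$, or that they lie in the right half-plane and $\Omega=\int_{-\infty}^x\Phi\Phi^Tdy$. In the first case, some $A$-invariant blocks of $\Phi$ may instead decay exponentially at $-\infty$; these do not count toward $Z_-$. Then $\tilde u$ is a Schwartz class solution, and
\[
\tilde a=a\,\frac{\Pi_{Z_-}}{\Pi_{Z_+}},\qquad\tilde r(s)=r(s)\,\frac{\overline{\Pi_{Z_+}(\omega s)}}{\Pi_{Z_+}(\omega s)} .
\]
Moreover, the blocks of $\Omega^{-1}\Phi$ that correspond to $Z_\pm$ have type $-Z_\pm$ at $\pm\infty$.
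\end{lemma}

\begin{proof}
At each end $\Omega=e^{xJ}(\Omega_0+\text{rapid})e^{xJ^T}$, where $\Omega_0$ is definite and $J\Omega_0+\Omega_0J^T=\mathbf e\mathbf e^T$. A decaying block adds a definite constant diagonal block, and its coupling to the normalized matrix $\Omega_0$ is exponentially small. So $\ln|\det\Omega|$ is linear in $x$ up to a rapid remainder, and $\tilde u$ is Schwartz.

To leading order $\mathcal T$ acts at $\pm\infty$ as in the case $u=0$, where Cauchy's determinant formula gives $\mathcal Te^{kx}=\Pi_{Z_\pm}(k)e^{kx}$. Hence $\tilde f=\mathcal Tf/\Pi_{Z_+}$. This gives $\tilde a$, and also $\tilde b=b\,\Pi_{Z_-}(\bar\omega s)/\Pi_{Z_+}(\omega s)$, from which $\tilde r$ follows.

Finally $\Omega^{-1}\Phi=e^{-xJ^T}(\Omega_0^{-1}\mathbf e+\text{rapid})$. The entries of the leading term are linearly independent, because their Gram matrix over a half-line is $\pm e^{-xJ^T}\Omega_0^{-1}e^{-xJ}$.
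\end{proof}

Let $Z$ be the multiset of all zeros of $a$ in $D_1$. Below, $\kappa$ runs over the distinct zeros with $\im\kappa>0$, and $d_\kappa$ is the multiplicity. We call $\kappa$ a \emph{soliton zero} if $\arg\kappa=5\pi/6$, and a \emph{breather zero} otherwise. Put $p=-\kappa$.

\begin{proposition}\label{P:struct}
There is a Schwartz class solution $u^\flat$ with no bound states and with reflection coefficient $r\,\overline{\Pi_Z(\omega s)}/\Pi_Z(\omega s)$, such that
\begin{equation}\label{gram}
u=u^\flat+\frac12\partial_x^2\ln\det\Big(E+\int_{-\infty}^x\Phi\Phi^*dy\Big).
\end{equation}
Here, with $\Psi(k)=e^{9k^5t}\psi^\flat(x,t,k)$, the column $\Phi$ consists of the functions
\begin{align*}
&\partial_k^l\big(\Psi(k)+C_\kappa(k)\Psi(\omega k)\big)\big|_{k=p},\quad0\le l<d_\kappa,&&\text{for each breather zero},\\
&C_\kappa\Psi(p)&&\text{for each soliton zero},
\end{align*}
and of their conjugates. The $C_\kappa$ are independent of $x$ and $t$. They are polynomials with $C_\kappa(p)\ne0$ in the first case and nonzero constants in the second. The matrix $E$ is diagonal, with entries $0$ in the breather rows and $1$ in the soliton rows.
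\end{proposition}

\begin{proof}
Let $\Phi_0$ list the real and imaginary parts of $\partial_k^l(e^{9k^5t}f)|_{k=\kappa}$ for $l<d_\kappa$, and let $\Omega=-\int_x^\infty\Phi_0\Phi_0^Tdy$. Then $\Phi_0$ has type $Z$ at $+\infty$.

Near $\kappa$ write $f=ay_0+c_1y_1+c_2y_2$ as in Proposition \ref{P:jost}(4). The term $ay_0$ does not contribute to $\Phi_0$. For a breather zero, $c_1(\kappa)\ne0$ by Proposition \ref{P:lev}. So at $-\infty$ its block has the exponents $\omega\kappa$ and $\overline{\omega\kappa}$, each $d_\kappa$ times. These points lie in the left half-plane and outside $\overline{D_1}$. The blocks of soliton zeros decay exponentially.

By Lemma \ref{L:type}, the transformed solution $u^\flat$ has the stated reflection coefficient, and $a^\flat$ has no zeros. By Proposition \ref{P:lev}, $u^\flat$ has no bound states.

The inverse transformation uses $\Phi_1=\Omega^{-1}\Phi_0$ and the positive matrix
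\[
-\Omega^{-1}=E_1+\int_{-\infty}^x\Phi_1\Phi_1^Tdy .
\]
The limit $E_1$ vanishes except on the soliton blocks. There it is the inverse of the Gram matrix of the eigenfunctions $e^{9\kappa^5t}f(\cdot,\kappa)$ and their conjugates. These are orthogonal and have constant norms, since $L$ and $B$ are skew-adjoint.

After a constant complex change of basis, the block of $\Phi_1$ belonging to $\kappa$ is a Jordan chain of $L^\flat$ of length $d_\kappa$, with eigenvalue $p^3$, and it solves the time equation. Its entries are therefore constant linear combinations of derivatives of $\Psi$, of order less than $d_\kappa$, at $p$, $\omega p$ and $\omega^2p$. None of these points lies on $\Sigma$, and $m^\flat$ has nonzero limits there as $x\to\pm\infty$.

Square integrability at $-\infty$ excludes $\omega^2p$. For a soliton zero it also excludes the imaginary point $\omega p$, and a rescaling gives the stated form. For a breather zero, the last assertion of Lemma \ref{L:type} shows that the chain projects bijectively onto the derivatives at $p$, and also onto those at $\omega p$. So it is the graph of an isomorphism that commutes with multiplication by $k^3$. Since $k^3$ is a local coordinate, this isomorphism is multiplication by a function $C_\kappa$ that does not vanish at $p$.
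\end{proof}

\subsection{The long-time asymptotics of solutions for the KK equation and SK equation}

To each zero $\kappa$ attach the velocity
\[
\xi_\kappa=9\,\frac{\im\big((\bar\omega\kappa)^5\big)}{\im(\bar\omega\kappa)} ,
\]
which is positive because $0<\arg(\bar\omega\kappa)\le\pi/6$, and the function
\[
a_\kappa(k)=\bigg(\frac{(k-\kappa)(k-\bar\kappa)(k+\omega\kappa)(k+\overline{\omega\kappa})}{(k+\kappa)(k+\bar\kappa)(k-\omega\kappa)(k-\overline{\omega\kappa})}\bigg)^{d_\kappa}.
\]
For real $\xi$, let $Z(\xi)$ be the multiset that contains $p$ for every zero with $\xi_\kappa<\xi$, and $\omega p$ for every breather zero with $\xi_\kappa>\xi$. Each point is taken $d_\kappa$ times, together with its conjugate.

For each distinct velocity $\xi$, define $u_\xi$ by the right side of \eqref{gram} with three changes:
\begin{itemize}
\item $u^\flat$ is replaced by $0$;
\item only the zeros with $\xi_\kappa=\xi$ are kept;
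\item $\Psi(k)$ is replaced by $\delta_\xi(k)\Pi_{Z(\xi)}(k)e^{kx+9k^5t}$, where $\delta_\xi$ is $\delta$ at $x/t=\xi$.
\end{itemize}
The factor $\delta_\xi\Pi_{Z(\xi)}$ is nonzero at the points involved, so it only modifies the $C_\kappa$. By Lemma \ref{L:darb}, $u_\xi$ is an exact smooth real solution of \eqref{KK}. One simple breather zero gives a breather. One soliton zero gives the classical soliton
\[
u_\xi=\tfrac12\partial_x^2\ln\big(2+\cosh(\sqrt3|\kappa|(x-\xi t-x_0))\big).
\]
When $\mathcal N=0$ there are no zeros, and all sums over $\xi$ or $\kappa$ are empty.

\begin{theorem}\label{T:main}
Let $u$ be any Schwartz class solution of the KK equation \eqref{KK}, or a Schwartz class solution of the SK equation \eqref{SK} with $\mathcal N=0$ at $t=0$. Then $\sum_\kappa d_\kappa=\mathcal N$, and for all large $t$
\[
\sup_{x\in\R}\Big|u(x,t)-\sum_\xi u_\xi(x,t)\Big|\le C\Big(\frac{\ln t}{t}\Big)^{2/5}.
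\]
\end{theorem}

\begin{proof}
For $\mathcal N=0$ this follows from Propositions \ref{P:pick} and \ref{P:unif}. Otherwise we start from Proposition \ref{P:lev} and \eqref{gram}, where $u^\flat=O(\eta)$. We write the determinant term as a Lipschitz function on a compact Grassmannian.

\emph{Step 1.} To a breather zero attach two spaces: the linear functionals $\varphi\mapsto\sum_{l<d_\kappa}c_l\varphi^{(l)}(k_*)$ with $k_*=p$, and those with $k_*=\omega p$. To a soliton zero attach the multiples of evaluation at $p$, and as second space an auxiliary copy of $\C$. Do the same at the conjugate points, and let $\mathcal H$ be the direct sum of all these spaces.

A function analytic near these points acts on $\mathcal H$ by multiplication, and as the identity on the auxiliary coordinates. The rows of $\Phi$, together with the corresponding rows of $E$, span a fixed subspace $\mathcal V_0\subset\mathcal H$. Each block of $\mathcal V_0$ is the graph of an isomorphism between its two spaces. Put $\mathcal V=\Psi\mathcal V_0$. For $v\in\mathcal H$ define
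\[
\hat v(y)=v\Big(\frac{\psi^\flat(x+y,t,\cdot)}{\psi^\flat(x,t,\cdot)}\Big),\qquad\|v\|^2=|v_{\rm aux}|^2+\int_{-\infty}^0|\hat v(y)|^2dy .
\]
If $(v_i)$ is an orthonormal basis of $\mathcal V$, differentiation of the determinant gives
\[
u-u^\flat=\mathcal F(\mathcal V):=\re\sum_i\hat v_i'(0)\overline{\hat v_i(0)}-\frac12\Big(\sum_i|\hat v_i(0)|^2\Big)^2 .
\]

Let $\mathcal F_0$ be the same expression with $e^{ky}$ in place of the quotient. Its quadratic form is a fixed positive definite form on $\mathcal H$, so $\mathcal F_0$ is smooth on the Grassmannian. The quotient equals $\exp\int_x^{x+y}h^\flat$, and $h^\flat=k+O(\eta)$ on the whole line by Proposition \ref{P:unif}. By Cauchy's estimates, the two forms and the two pairs of functionals $\hat v(0)$, $\hat v'(0)$ differ by $O(\eta)$. Hence $\mathcal F=\mathcal F_0+O(\eta)$, and $\mathcal F$ is Lipschitz uniformly in $(x,t)$.

\emph{Step 2.} We have $\Psi=m^\flat e^{kx+9k^5t}$, where $m^\flat$ and $1/m^\flat$ are uniformly bounded near the points by Lemma \ref{L:rep}. Moreover
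\[
\re\big((p-\omega p)x+9(p^5-(\omega p)^5)t\big)=\sqrt3\im(\bar\omega\kappa)\,(x-\xi_\kappa t),
\]
and $\omega p$ is imaginary for a soliton zero. So the block of $\kappa$ in $\mathcal V$ lies within $C\Lambda^{\mathcal N}e^{-c|x-\xi_\kappa t|}$ of its first space if $x>\xi_\kappa t$, and of its second space if $x<\xi_\kappa t$.

If every block is replaced by one of its two spaces, then $\mathcal F_0$ vanishes, because the corresponding Gram determinant is an exponential of a linear function of $x$. Thus $u=O(\eta)$ wherever $|x-\xi t|\ge\sqrt t$ for all velocities $\xi$. The same argument gives $|u_\xi|\le C\Lambda^{\mathcal N}e^{-c|x-\xi t|}$.

\emph{Step 3.} Let $|x-\xi t|\le\sqrt t$ for one velocity $\xi$. The blocks of the other velocities may be replaced by their limits, with an exponentially small error. By Proposition \ref{P:unif},
\[
m^\flat=\delta_\xi\,\big(1+O(t^{-1/2}\ln^{3/2}t)\big)
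\]
near the points. So $m^\flat$ may be replaced by $\delta_\xi$ with error $O(\eta)$.

The limiting blocks consist of auxiliary coordinates, which contribute nothing, and of the exponential polynomials with exponents $Z(\xi)$. Eliminate the latter by a Schur complement. This changes $\ln\det$ by a linear function of $x$. It replaces the kernel $1/(k+k')$ by $\Pi_{Z(\xi)}(k)\Pi_{Z(\xi)}(k')/(k+k')$. The result is $u_\xi$.
\end{proof}

\begin{theorem}\label{T:wave}
Let $u$ be as in Theorem \ref{T:main}. Uniformly for $x/t$ in compact subsets of $(0,\infty)$ that contain no velocity $\xi_\kappa$,
\[
u(x,t)=\frac{\sqrt{\nu(k_0)}}{(2-\varepsilon)\,3^{3/4}\sqrt{5tk_0}}\cos\Theta+O\Big(\frac{\ln t}{t}\Big),
\]
where
\begin{align*}
\Theta={}&\frac{(15-4\varepsilon)\pi}{12}-36\sqrt3\,tk_0^5+\nu(k_0)\ln(2160\sqrt3\,tk_0^5)+\arg r(k_0)\\
&-\arg\Gamma(1+i\nu(k_0))+\int_{k_0}^\infty\ln\mathcal K(\sigma,k_0)\,d\nu(\sigma)-2\sum_{\xi_\kappa>x/t}\arg a_\kappa(\omega k_0).
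\end{align*}
\end{theorem}

\begin{proof}
Suppose $\mathcal N=0$. By Lemma \ref{L:jump} and \eqref{argA}, $\beta_2=-\bar\omega^\varepsilon\beta_1$. Hence
\[
\gamma_1^2\beta_1+\gamma_2^2\beta_2=\sqrt3\,e^{i\pi(9-2\varepsilon)/6}\beta_1 .
\]
The formula follows from Proposition \ref{P:local}, \eqref{model} and \eqref{argA}.

In general, let $x/t$ lie in a compact interval that contains no velocity, and fix $\xi$ in it. Let $\mathcal V_\infty$ be the limit of $\mathcal V$ described in Step 2 above. Then
\begin{equation}\label{nat}
u=u^\natural+O(e^{-ct}),\qquad u^\natural:=u^\flat+\mathcal F(\mathcal V_\infty).
\end{equation}
The function $u^\natural$ is the Darboux transform of $u^\flat$ by the derivatives of $\Psi$ at the points of $Z(\xi)$. This column has type $Z(\xi)$ at both ends. By Lemma \ref{L:type} and Proposition \ref{P:lev}, $u^\natural$ is a Schwartz class solution without bound states. Since $\Pi_Z\Pi_{Z(\xi)}=\prod_{\xi_\kappa>\xi}a_\kappa$, its reflection coefficient is
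\[
r^\natural(s)=r(s)\prod_{\xi_\kappa>\xi}\frac{\overline{a_\kappa(\omega s)}}{a_\kappa(\omega s)} .
\]
Apply the first case to $u^\natural$.
\end{proof}

\section{\bf The transition region}

The rate in Theorem \ref{T:main} is attained in the region $|x|\le Ct^{1/5}(\ln t)^{4/5}$, which is slightly wider than the Painlev\'e region.

\begin{theorem}\label{T:sharp}
Let $u$ be as in Theorem \ref{T:main}, with generic initial data. There are $A,c>0$ such that, for $X=45A^4t^{1/5}(\ln t)^{4/5}$ and all large $t$,
\[
\frac1{2X}\int_{-X}^X\Big(u-\sum_\xi u_\xi\Big)dx\le-c\,\eta(t).
\]
Consequently
\[
c\Big(\frac{\ln t}{t}\Big)^{2/5}\le\Big\|u(\cdot,t)-\sum_\xi u_\xi(\cdot,t)\Big\|_{L^\infty(\R)}\le C\Big(\frac{\ln t}{t}\Big)^{2/5}.
\]
\end{theorem}

\begin{proof}
All velocities are positive. So on $[-X,X]$ the $u_\xi$ are exponentially small, and \eqref{nat} holds with $\xi=0$. Since $|r^\natural|=|r|$, we may assume $\mathcal N=0$.

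At $x=\pm X$ we have $k_0=A(\ln t/t)^{1/5}$, and \eqref{rho} gives $\rho\le CA^{-5/2}k_0$ for large $t$. Subtract the first formula of \eqref{trace} at $x=X$ from the same formula at $x=-X$. By \eqref{dec} and \eqref{q},
\[
2\int_{-X}^Xu\,dx=\frac{\sqrt3}\pi\int_0^{k_0}\ln(1-|r(s)|^2)\,ds+O\big(A^{-5/2}k_0\ln t\big),
\]
with an implied constant independent of $A$. For generic data, Proposition \ref{P:pos} gives $\ln(1-|r|^2)=(1+\varepsilon)\ln s+O(1)$. So the integral on the right is
\[
-\tfrac{1+\varepsilon}5\,k_0\ln t\,(1+o(1)).
\]
For a large fixed $A$ it dominates the error. Dividing by $X=45tk_0^4$ proves the first claim. The second follows from it and Theorem \ref{T:main}.
\end{proof}

\end{document}
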